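\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{que}[theo]{Question}

\let\ge\geqslant
\let\le\leqslant
\let\ES\varnothing
\let\phi\varphi
\let\eps\varepsilon

\newcommand{\BBN}{\mathbb{N}}
\newcommand{\CCA}{\mathcal{A}}
\newcommand{\CCB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Compact connected lattices that are not absolute retracts]%
{Idempotent convexity and compact connected lattices that are not
absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact connected metrizable distributive topological lattice that is
not an absolute retract is constructed. Thus the theorem of Dyer and
Shields on finite-dimensional lattices does not extend to infinite
dimensions. The same lattice is used to prove that a union of two
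equiconnected compacta with equiconnected intersection need not be
locally equiconnected, which answers a question of Cauty.
\end{abstract}
\maketitle

\section*{Introduction}

Continuous lattice operations put strong restrictions on the topology of
a continuum. Dyer and Shields~\cite{DS} proved in 1959 that a compact
connected metrizable lattice is contractible and locally contractible,
hence it is an \emph{absolute retract} (AR) if its dimension is finite.
To our knowledge, it has remained unknown whether the assumption on
dimension can be dropped, even for distributive lattices.

The known partial answers are positive. By a theorem of
Haver~\cite{Hav} it suffices that the lattice be a countable union of
finite-dimensional compacta. By a result of McWaters~\cite{McW} it also
suffices that \emph{one} of the two operations be \emph{Lawson}, i.e.\
that each point have a base of neighborhoods closed under this
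operation. Lawson~\cite{Law} found compact semilattices and lattices
that are not Lawson. However, in a lattice of closed ideals of a compact
semilattice the union is always Lawson, and Gierz~\cite{Gie} showed that
even the Hilbert cube carries a semilattice operation that is not
Lawson.

A compact connected metrizable lattice is \emph{equiconnected}, and its
median is a \emph{mixer}. Both properties have been studied as possible
internal descriptions of absolute retracts, the first by Fox~\cite{Fox}
and Dugundji~\cite{Dug}, the second by van Mill and van de
Vel~\cite{vMvV}. Cauty~\cite{Ca94} used Dranishnikov's dimension raising
cell-like map~\cite{Dr} to obtain a metric linear space that is not an
AR. This space is equiconnected but not compact. Later he
asked~\cite{Ca12} whether a metrizable space is locally equiconnected if
it is the union of two closed sets which, together with their
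intersection, are locally equiconnected. This is true if the
intersection is a neighborhood retract (Himmelberg~\cite{Him}).

Our approach comes from the description of algebras for the capacity
monad by Nykyforchyn and Repov\v s~\cite{NR}. They treat a lattice as a
space with two dual idempotent convex combinations, and recover an
algebra from these two halves. This is possible because each capacity
has two representations, as a join of meets and as a meet of joins. We
keep the two representations as separate coordinates, and topologize
each of them so that the size of its terms is remembered. Either
coordinate alone gives an AR. But every term of one representation
intersects every term of the other, and this produces an obstruction.

The aim of this paper is to answer in this way, in the negative, both
the question on lattices and the question of Cauty. Besides the idea
of~\cite{NR}, we borrow slowly growing counting functions and lattices
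of closed ideals from~\cite{Law}, and the comparison of finite
combinations of points at the two ends of a cell-like map
from~\cite{Ca94}. The main new steps are the lattice of
Theorem~\ref{lattice} and the averaging argument of
Theorem~\ref{average}.

\section{Preliminaries}

In this paper a \emph{compactum} is a compact \emph{metrizable} space, a
\emph{continuum} is a connected compactum, and $I=[0;1]$. In a metric
space $B(x,r)$ and $B(A,r)$ are the open $r$-neighborhoods of a point
and of a set. The distance between two sets is the infimum of the
distances between their points. For a compactum $Y$ let $\exp Y$ be the
compactum of its nonempty closed subsets with the Vietoris topology. The
set of all elements of $\exp Y$ that meet a given open set is open, and
the union map $\exp(\exp Y)\to\exp Y$ is continuous. If $Y$ is a
continuum, then so is $\exp Y$. If $Y$ is also locally connected, then
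$\exp Y$ is an AR~\cite{Woj}.

A space $Y$ is \emph{locally equiconnected} if there are a neighborhood
$W$ of the diagonal in $Y\times Y$ and a continuous map
$\lambda:W\times I\to Y$ such that
$$
\lambda(x,y,0)=x,\qquad \lambda(x,y,1)=y,\qquad \lambda(x,x,\tau)=x
$$
for all $(x,y)\in W$, $\tau\in I$. It is \emph{equiconnected} if we can
take $W=Y\times Y$. Such spaces are locally contractible, hence locally
connected.

A \emph{compact lattice} is a compactum $L$ with continuous lattice
operations $\lor,\land$. Let $L$ be connected and have more than one
point. A maximal chain in $L$ is closed, and its topology is the order
topology. It has no gaps, because each interval $[a,b]$ is the image of
$L$ under the map $x\mapsto(x\lor a)\land b$ and is therefore connected.
Thus there is an increasing arc $c:I\to L$ from the bottom to the top.
In the terminology of~\cite{NR}, $x\lor(c(\alpha)\land y)$ is the
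\emph{idempotent convex combination} of $x$ and $y$. The formula
$$
\lambda(x,y,\tau)=
\begin{cases}
x\lor(c(2\tau)\land y), & \tau\le 1/2,\\
y\lor(c(2-2\tau)\land x), & \tau\ge 1/2,
\end{cases}
$$
shows that \emph{every compact connected lattice is equiconnected}.

A closed set $F\subset Y$ is a \emph{partition} between disjoint closed
sets $C,D$ if $Y\setminus F$ is the union of two disjoint open sets that
contain $C$ and $D$ respectively. A finite family of pairs of disjoint
closed sets is \emph{essential} if any partitions between these pairs
have a common point. We need three facts on the dimension of a compactum
$Y$, see~\cite[Chapter~1]{Eng}:

D1) $\dim Y\le m$ iff $Y$ has no essential family of $m+1$ pairs;

D2) if $F\subset Y$ is closed, $C,D\subset Y$ are disjoint and closed,
and $E'$ is a partition in $F$ between $C\cap F$ and $D\cap F$, then
there is a partition $E$ in $Y$ between $C$ and $D$ with
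$E\cap F\subset E'$;

D3) if $Y$ is a countable union of closed sets of dimension at most $m$,
then $\dim Y\le m$.

A continuous surjection of compacta is \emph{cell-like} if its fibers
have trivial shape. A compact subset of an AR has trivial shape iff each
of its neighborhoods $U$ contains a neighborhood that is contractible in
$U$~\cite{Lac}. Dranishnikov~\cite{Dr} constructed an
infinite-dimensional compactum $X_0$ of finite integral cohomological
dimension. By the Edwards--Walsh theorem~\cite{Wal} it is the image of a
finite-dimensional compactum $Z_0$ under a cell-like map $\phi_0$. We
embed $Z_0$ into a cube $Z=I^n$ and put $X=Z\cup_{\phi_0}X_0$. The
quotient map
$$
\phi:Z=I^n\to X
$$
is cell-like, and $X$ is an infinite-dimensional continuum. \emph{This
map and a metric $d$ on $X$ are fixed throughout the paper.}

For a compactum $Y$ let $PY$ be the compactum of probability measures on
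$Y$ with the weak${}^*$ topology, and let $P_NY$ be its closed subset of
measures supported by at most $N$ points. The Dirac measure at $y$ is
$\delta_y$, and $Pf$ is the map of measures induced by a continuous map
$f$. We write $\psi=P\phi:PZ\to PX$; clearly $\psi(P_NZ)=P_NX$. On $PX$
we use the Kantorovich metric
$$
\rho(\mu,\nu)=\sup\Bigl\{\Bigl|\int g\,d\mu-\int g\,d\nu\Bigr|\;\Big|\;
g:X\to\mathbb{R}\text{ is $1$-Lipschitz}\Bigr\}.
$$
Its balls are convex and $\rho(\delta_x,\delta_y)=d(x,y)$. If each atom
of a finitely supported measure is moved by at most $r$, then the
measure is moved by at most $r$.

Observe that
\begin{equation}\label{dimP}
\dim P_NZ\le (n+1)N.
\end{equation}
Indeed, take $s\le N$, $q\in\BBN$ and disjoint closed boxes
$F_1,\dots,F_s\subset Z$ with rational vertices. The probability
measures $\sum t_i\delta_{z_i}$ with $z_i\in F_i$, $t_i\ge1/q$ form a
compactum that embeds into $(Z\times I)^s$. These countably many
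compacta cover $P_NZ$, and D3) applies.

\section{Lattices of linked pairs}

Let $\gamma=(\gamma_j)_{j\ge1}$ be a non-increasing sequence of positive
numbers. We call a set $A\in\exp X$ \emph{thin} if for every $j\ge 1$ it
is a union of at most $2^j$ closed sets of diameter at most $\gamma_j$.
It will be important that the numbers $2^j$ do not depend on~$\gamma$.

For $A\in\exp X$, $r\ge2$ and $j\ge1$ put
$$
s_r(A)=\max_{x_1,\dots,x_r\in A}\ \min_{k\ne l}d(x_k,x_l),
\qquad
\beta_j(A)=\max_{1\le i\le j}\
\min\Bigl\{\frac ij,\frac{2s_{2^i}(A)}{\gamma_j}\Bigr\}.
$$
The points $x_k$ are allowed to coincide. The functions
$\beta_j:\exp X\to I$ have the following properties:

1) $\beta_j$ is continuous, monotone and vanishes on singletons;

2) $\beta_j(A\cup A')\le\max\{\beta_j(A),\beta_j(A')\}+1/j$;

3) if $\beta_j(A)<1$ for all $j$, then $A$ is thin.

Property 1) holds because it holds for $s_r$. Among $2r$ points of
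$A\cup A'$ at least $r$ lie in one of the two sets, so
$s_{2r}(A\cup A')\le\max\{s_r(A),s_r(A')\}$. Hence for $i\ge 2$ the
$i$-th term of $\beta_j(A\cup A')$ exceeds the larger of the $(i-1)$-th
terms of $\beta_j(A)$, $\beta_j(A')$ by at most $1/j$. The first term is
at most $1/j$, and 2) follows. If $\beta_j(A)<1$, then
$s_{2^j}(A)<\gamma_j/2$. A maximal subset of $A$ with pairwise distances
at least $\gamma_j/2$ therefore has fewer than $2^j$ points. The closed
balls of radius $\gamma_j/2$ around them cover $A$, which gives 3).

Consider the compactum
$$
S=\{(A,b)\in\exp X\times I^{\BBN}\mid
b_k=\max\{\beta_k(A),b_{k+1}\}\text{ for all }k\ge1\}.
$$
For $(A,b)\in S$ the sequence $b$ is non-increasing, and we denote its
limit by $b_\infty$. We have
\begin{equation}\label{finite}
b_k=\max\{\beta_k(A),\dots,\beta_{l-1}(A),b_l\}\quad\text{for }l>k,
\end{equation}
and in the limit
\begin{equation}\label{limit}
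b_k=\max\bigl\{b_\infty,\ \sup\nolimits_{j\ge k}\beta_j(A)\bigr\}.
\end{equation}
In particular, $A$ is thin if $b_1<1$.

Let $\beta_\infty(A)=\limsup_j\beta_j(A)$. By \eqref{limit} an element
$(A,b)$ is determined by $(A,b_\infty)$, and
$b_\infty\ge\beta_\infty(A)$. Conversely, each number
$b_\infty\in[\beta_\infty(A);1]$ defines by \eqref{limit} an element of
$S$ with this limit. Thus $(A,b)\mapsto(A,b_\infty)$ is a bijection of
$S$ onto the epigraph of $\beta_\infty$. We do not claim that it is
continuous. By 1) and 2) the function $\beta_\infty$ satisfies the
defining identity of a sup-measure,
$\beta_\infty(A\cup A')=\max\{\beta_\infty(A),\beta_\infty(A')\}$. Hence
its epigraph is a subsemilattice of $(\exp X,\cup)\times(I,\max)$, and
we obtain a semilattice operation on $S$:
$$
(A,b)\oplus(A',b')=(A\cup A',b''),\quad\text{where }
b''_\infty=\max\{b_\infty,b'_\infty\}.
$$
We order $S$ so that $\oplus$ is the supremum. The greatest element is
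$\top=(X,(1,1,\dots))$.

\begin{theo}\label{semilattice}
The space $S$ is a continuum, and the operation $\oplus$ is continuous.
\end{theo}

\begin{proof}
The equations of $S$ with $k<l$ express $b_1,\dots,b_{l-1}$ continuously
through $A$ and $b_l$. So they define a set homeomorphic to the
continuum $\exp X\times I^{\BBN}$, and $S$ is the intersection of a
decreasing sequence of continua.

Let $(A,b)\oplus(A',b')=(A\cup A',b'')$. By \eqref{limit}, 1) and 2),
$$
\max\{b_l,b'_l\}\le b''_l\le\max\{b_l,b'_l\}+1/l
$$
for all $l$. By \eqref{finite}, for $l>k$ the number $b''_k$ differs by
at most $1/l$ from
$$
\max\{\beta_k(A\cup A'),\dots,\beta_{l-1}(A\cup A'),b_l,b'_l\}.
$$
Thus $b''_k$ is a uniform limit of continuous functions on $S\times S$.
\end{proof}

Let $\Gamma\subset\exp S$ consist of all nonempty closed upper subsets
of $S$. Each of them contains $\top$, so $\Gamma$ is a distributive
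lattice under union and intersection. A set $A\in\exp X$ is a
\emph{term} of $\CCA\in\Gamma$ if $(A,b)\in\CCA$ for some $b$. A pair
$(\CCA,\CCB)\in\Gamma\times\Gamma$ is \emph{linked} if every term of
$\CCA$ meets every term of $\CCB$. We denote the set of all linked pairs
by $L_\gamma$. On $\Gamma\times\Gamma$ we use the operations
$$
(\CCA,\CCB)\lor(\CCA',\CCB')=(\CCA\cup\CCA',\CCB\cap\CCB'),\qquad
(\CCA,\CCB)\land(\CCA',\CCB')=(\CCA\cap\CCA',\CCB\cup\CCB'),
$$
as in Kalman's construction of lattices with involution~\cite{Kal}. For
$x\in X$ let $\hat x=(\{x\},(0,0,\dots))\in S$ and
$$
\iota(x)=({\uparrow}\hat x,{\uparrow}\hat x),\quad\text{where }
{\uparrow}\hat x=\{\hat x\oplus s\mid s\in S\}.
$$

\begin{theo}\label{lattice}
The lattice $\Gamma\times\Gamma$ is a compact distributive lattice and
an AR. The set $L_\gamma$ is a closed connected sublattice of it, and
$\iota$ is a continuous map from $X$ to $L_\gamma$.
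\end{theo}

\begin{proof}
By Theorem~\ref{semilattice} the operation
$\CCA\oplus\CCB=\{s\oplus s'\mid s\in\CCA,\ s'\in\CCB\}$ is continuous
on the continuum $\exp S$. The map $\CCA\mapsto\CCA\oplus S$ retracts
$\exp S$ onto $\Gamma$, so $\Gamma$ is a continuum. For upper sets
$\CCA\cap\CCB=\CCA\oplus\CCB$. Hence the intersection is continuous on
$\Gamma$, as is the union. Being a compact connected lattice, $\Gamma$
is locally connected, and $\exp\Gamma$ is an AR. The union map
$\exp\Gamma\to\Gamma$ is left inverse to $\CCA\mapsto\{\CCA\}$.
Therefore $\Gamma$ and $\Gamma\times\Gamma$ are AR's.

The set $R$ of all $((A,b),(A',b'))\in S\times S$ with $A\cap A'\ne\ES$
is closed, and $(\CCA,\CCB)$ is linked iff $\CCA\times\CCB\subset R$. So
$L_\gamma$ is closed. If $(\CCA,\CCB)$ and $(\CCA',\CCB')$ are linked,
then a term of $\CCB\cap\CCB'$ meets all terms of $\CCA$ and of $\CCA'$.
Thus $L_\gamma$ is closed under $\lor$, and by symmetry under $\land$.

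For $(\CCA,\CCB)\in L_\gamma$ the continuous map
$\CCC\mapsto(\CCA\cap\CCC,\CCB\cap\CCC)$ takes the continuum $\Gamma$
into $L_\gamma$. Its image contains $(\CCA,\CCB)$ and
$(\{\top\},\{\top\})$, hence $L_\gamma$ is connected. Finally,
${\uparrow}\hat x=\{\hat x\}\oplus S$ depends continuously on $x$, and
all its terms contain $x$.
\end{proof}

\begin{rem}
Evaluate a lattice polynomial at points $\iota(x_1),\dots,\iota(x_r)$.
The first coordinate of the result records its representation as a join
of meets, and the second one records its representation as a meet of
joins. These are the two-valued counterparts of the two representations
of a capacity used in~\cite[Section~3]{NR}.
\end{rem}

\section{Lifting of measures along a cell-like map}

The first theorem of this section is a version of the usual approximate
lifting property of cell-like maps, cf.~\cite{Lac}. We give a proof for
the spaces of measures that we need.

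\begin{theo}\label{lift}
For all $N,m\in\BBN$ and $\eta>0$ there is $r>0$ with the following
property. If $T$ is a compactum, $\dim T\le m$, and a continuous map
$f:T\to PX$ satisfies $\rho(f(t),P_NX)\le r$ for all $t$, then there is
a continuous map $g:T\to P_NZ$ such that $\rho(\psi g(t),f(t))<\eta$ for
all $t$.
\end{theo}

\begin{proof}
Let $\psi_N:P_NZ\to P_NX$ be the restriction of $\psi$. We first show
that for $\mu\in P_NX$ and $\alpha>0$ there is a neighborhood $V$ of
$\mu$ such that $\psi_N^{-1}(V)$ is contractible in
$\psi_N^{-1}(B(\mu,\alpha))$.

Write $\mu=\sum_{i=1}^st_i\delta_{x_i}$ with distinct $x_i$ and positive
$t_i$. Choose $0<a<\alpha/3$ so that the balls $B(x_i,a)$ are disjoint.
Since $\phi$ is cell-like, there are open sets
$G_i\supset\phi^{-1}(x_i)$ and homotopies
$H_i:G_i\times I\to\phi^{-1}(B(x_i,a))$ from the inclusions to constant
maps with values $z_i$. Take open sets $W_i\ni x_i$ with
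$\phi^{-1}(\overline{W_i})\subset G_i$, and continuous functions
$v_i:Z\to I$ that equal $1$ on $\phi^{-1}(\overline{W_i})$ and have
closed supports in $G_i$. Put $h_\tau(z)=H_i(z,\tau v_i(z))$ for
$z\in G_i$, and $h_\tau(z)=z$ outside all $G_i$. This homotopy of $Z$
starts at the identity, $d(\phi h_\tau(z),\phi(z))<2a$ for all $z,\tau$,
and $h_1(\phi^{-1}(W_i))=\{z_i\}$. The set
$$
V=\{\mu'\in P_NX\mid\rho(\mu',\mu)<a,\ \mu'(W_i)>0\text{ for all }i\}
$$
is an open neighborhood of $\mu$. We move $\nu\in\psi_N^{-1}(V)$ first
along $Ph_\tau(\nu)$, and then along the segment from $Ph_1(\nu)$ to
$\nu_0=\sum t_i\delta_{z_i}$. All $z_i$ are atoms of $Ph_1(\nu)$, so the
whole path lies in $P_NZ$. Its image under $\psi$ lies in $B(\mu,3a)$,
because this ball is convex and contains $\psi(\nu_0)$ and all
$\psi(Ph_\tau(\nu))$. This is the required contraction.

By the Lebesgue number lemma, for each $\alpha>0$ there is
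$\omega(\alpha)\in(0;\alpha]$ such that every set $E\subset P_NZ$ with
$\diam\psi(E)\le\omega(\alpha)$ is contractible in a set
$E'\subset P_NZ$ with $\diam\psi(E')\le\alpha$. Put
$$
\alpha_m=\eta/2,\qquad
\alpha_{k-1}=\omega(\alpha_k)/3\quad(k=m,\dots,1),\qquad
r=\alpha_0/4.
$$

Given $f$, take a finite cover of $T$ by nonempty open sets $O_i$ with
$\diam f(O_i)\le r$ whose nerve has dimension at most $m$. Choose
$\nu_i\in P_NZ$ such that $\rho(\psi(\nu_i),f(t))\le2r$ for all
$t\in O_i$, and send the $i$-th vertex of the nerve to $\nu_i$. For
adjacent vertices the measures $\psi(\nu_i)$ are at most $\alpha_0$
apart. We extend this map over the skeleta so that the composition with
$\psi$ takes each $k$-simplex to a set of diameter at most $\alpha_k$.
This is possible, because for the boundary of a $k$-simplex the
corresponding diameter is at most
$2\alpha_{k-1}+\alpha_0\le\omega(\alpha_k)$. Let $g$ be the composition
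of a canonical map from $T$ to the nerve with the obtained extension.
Then $\rho(\psi g(t),f(t))\le\alpha_m+2r<\eta$.
\end{proof}

Repeated lifting removes the dependence on the dimension of $T$,
provided that the measures are concentrated near few points on
sufficiently many scales.

\begin{theo}\label{descent}
For any positive integers $N_1<N_2<\dots$ and any $\eps>0$ there are
numbers $\eps\ge r_1\ge r_2\ge\dots>0$ with the following property. Let
$J\ge1$, let $T$ be a compactum with $\dim T\le J$, and let
$f:T\to PX$ be a continuous map such that
$$
\rho(f(t),P_{N_j}X)\le r_j\quad\text{for all }t\in T,\ 1\le j\le J.
$$
Then there is a continuous map $g:T\to P_{N_1}Z$ such that
$\rho(\psi g(t),f(t))<\eps$ for all $t$.
\end{theo}

\begin{proof}
Put $r_0=\eps$. Given $r_{j-1}$, choose $0<r_j\le r_{j-1}/2$ so small
that the number $2r_j$ has the property of Theorem~\ref{lift} for
$$
N=N_j,\qquad m=(n+1)N_{j+1},\qquad \eta=r_{j-1}/2.
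$$
We construct, for $j=J,\dots,1$, continuous maps $g_j:T\to P_{N_j}Z$
with $\rho(\psi g_j(t),f(t))<r_{j-1}$ for all $t$. The map $g_J$ exists
because $\dim T\le J\le(n+1)N_{J+1}$.

Assume that $g_{j+1}$ is constructed, and let $T'=g_{j+1}(T)$. By
\eqref{dimP} we have $\dim T'\le(n+1)N_{j+1}$. Moreover,
$\rho(\psi(\nu),P_{N_j}X)\le2r_j$ for all $\nu\in T'$. Applying
Theorem~\ref{lift} to $\psi|_{T'}$, we get a continuous map
$g':T'\to P_{N_j}Z$ with $\rho(\psi g'(\nu),\psi(\nu))<r_{j-1}/2$. For
$g_j=g'\circ g_{j+1}$ we obtain
$$
\rho(\psi g_j(t),f(t))<r_{j-1}/2+r_j\le r_{j-1}.
$$
It remains to put $g=g_1$.
\end{proof}

\section{Absolute retracts and equiconnected compacta}

In the sequel
$$
\theta_j=2^{-(1+2+\dots+j)},\qquad N_j=2^{j+1}/\theta_j,
$$
so that $N_1=8$. A point of $L_\gamma$ near $\iota(X)$ has thin terms in
both coordinates, but there may be many of them, and no continuous
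choice of a term is given. We average the terms of the first coordinate.
A single thin term of the second coordinate forces this average to have
heavy points, and there cannot be many heavy points far from each other.
This is a metric analogue of a familiar counting argument for
intersecting families of finite sets, cf.~\cite{EL}. In the next theorem
the sequence $\gamma$ is still arbitrary.

\begin{theo}\label{average}
Let $J\ge1$, let $O_1,\dots,O_s$ be an open cover of a compactum $T$,
and let $A_i,B_i$, $1\le i\le s$, be thin sets such that
$d(A_i,B_k)\le\gamma_J$ whenever $O_i\cap O_k\ne\ES$. Then there is a
continuous map $f:T\to PX$ such that for all $t\in T$:

1) the support of $f(t)$ is a finite subset of
$\bigcup\{B_k\mid t\in O_k\}$;

2) $\rho(f(t),P_{N_j}X)\le5\gamma_j$ for $1\le j\le J$.
\end{theo}

\begin{proof}
Let $(p_i)$ be a partition of unity subordinate to $(O_i)$. For
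$t\in T$, $x\in X$ and $j\le J$ put
$$
w_j(t,x)=\sum_{i:\ d(x,A_i)\le2\gamma_j}p_i(t).
$$
For a fixed $x$ this is a continuous function of $t$.

Fix $t\in T$ and an index $k(t)$ with $t\in O_{k(t)}$. Let
$M_0=\{i\mid p_i(t)>0\}$. For each $i\in M_0$ choose $x_i\in B_{k(t)}$
with $d(x_i,A_i)\le\gamma_J$. Since $B_{k(t)}$ is thin, the pigeonhole
principle gives successively sets $M_0\supset M_1\supset\dots\supset
M_J$ such that
$$
\diam\{x_i\mid i\in M_j\}\le\gamma_j,\qquad
\sum_{i\in M_j}p_i(t)\ge2^{-j}\sum_{i\in M_{j-1}}p_i(t).
$$
Let $y_t$ be one of the points $x_i$, $i\in M_J$. For $i\in M_j$ we have
$d(y_t,A_i)\le\gamma_j+\gamma_J\le2\gamma_j$. Therefore
$w_j(t,y_t)\ge\theta_j$ for all $j\le J$, and
$$
U_t=\{t'\in O_{k(t)}\mid w_j(t',y_t)>\theta_j/2\text{ for all }j\le J\}
$$
is an open neighborhood of $t$. Take a finite subcover
$U_{t_1},\dots,U_{t_q}$ of $T$ and a partition of unity $(\chi_l)$
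subordinate to it, and put
$$
f(t)=\sum_{l=1}^q\chi_l(t)\,\delta_{y_{t_l}}.
$$
This map is continuous and satisfies 1).

To prove 2), fix $t$ and $j\le J$. Each atom $x$ of $f(t)$ satisfies
$w_j(t,x)>\theta_j/2$. Let $E$ be a maximal set of atoms with pairwise
distances greater than $5\gamma_j$. A closed set of diameter at most
$\gamma_j$ is within distance $2\gamma_j$ of at most one point of $E$.
Hence each $A_i$ is within distance $2\gamma_j$ of at most $2^j$ points
of $E$, and
$$
|E|\,\theta_j/2<\sum_{x\in E}w_j(t,x)\le2^j\sum_ip_i(t)=2^j.
$$
Thus $|E|<N_j$. By maximality, each atom of $f(t)$ can be moved into $E$
by a distance of at most $5\gamma_j$, which gives 2).
\end{proof}

Now we choose the sequence $\gamma$. Let $m=8(n+1)$, so that
$\dim P_{N_1}Z\le m$. Since $X$ is infinite-dimensional, by D1) it has
an essential family $(C_i,D_i)$, $0\le i\le m+1$. Take $\eps>0$ such
that $d(C_i,D_i)>10\eps$ for all $i$. Theorem~\ref{descent} for the
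sequence $(N_j)$ and this $\eps$ gives numbers $r_j$. We put
$$
\gamma_j=r_j/5,\qquad L=L_\gamma.
$$
There is no circularity here, because the numbers $N_j$ do not depend on
$\gamma$.

Let $\Omega$ be the set of all $(x,(\CCA,\CCB))\in X\times L$ such that
both $\CCA$ and $\CCB$ meet the set
$$
V_x=\{(A,b)\in S\mid A\subset B(x,\eps),\ b_1<1\}.
$$
The condition $s\in V_x$ defines an open subset of $X\times S$, hence
$\Omega$ is open. As $\hat x\in V_x$, the set $\Omega$ contains the
graph of $\iota$. This graph is compact, so $\Omega$ also contains the
graph of every map from a subset of $X$ to $L$ that is uniformly
sufficiently close to $\iota$.

\begin{theo}\label{obstruction}
Let $F$ be a partition in $X$ between $C_0$ and $D_0$. There are no
finite-dimensional compactum $T$ and continuous maps $u:F\to T$,
$h:T\to L$ such that $(x,hu(x))\in\Omega$ for all $x\in F$.
\end{theo}

\begin{proof}
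Assume the contrary. We can suppose that $T=u(F)$. Choose $J\ge1$ with
$\dim T\le J$, and write $h(t)=(\CCA_t,\CCB_t)$. By the definition of
$\Omega$, for each $t\in T$ there are thin terms $A_t$ of $\CCA_t$ and
$B_t$ of $\CCB_t$, both of diameter at most $2\eps$. Let $O_t$ be the
set of all $t'\in T$ such that $\CCA_{t'}$ has a term contained in
$B(A_t,\gamma_J/2)$ and $\CCB_{t'}$ has a term contained in
$B(B_t,\gamma_J/2)$. This is an open neighborhood of $t$. Select a
finite subcover $O_1,\dots,O_s$, and denote the respective thin sets by
$A_i,B_i$.

If $t\in O_i\cap O_k$, then the pair $h(t)$ is linked, so the sets
$B(A_i,\gamma_J/2)$ and $B(B_k,\gamma_J/2)$ intersect. Thus
$d(A_i,B_k)\le\gamma_J$, and Theorem~\ref{average} gives a map
$f:T\to PX$. Since $5\gamma_j=r_j$, Theorem~\ref{descent} gives a
continuous map $g:T\to P_{N_1}Z$ with $\rho(\psi g(t),f(t))<\eps$ for
all $t$.

Let $x\in F$ and $u(x)\in O_k$. Then $\CCA_{u(x)}$ has a term contained
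in $B(x,\eps)$, and this term meets a term of $\CCB_{u(x)}$ contained in
$B(B_k,\gamma_J/2)$. Hence $d(x,B_k)<2\eps$ and
$B_k\subset B(x,4\eps)$. By assertion 1) of Theorem~\ref{average} we
obtain $\rho(fu(x),\delta_x)\le4\eps$, and consequently
$$
\rho(\psi gu(x),\delta_x)<5\eps\quad\text{for all }x\in F.
$$
Thus $gu(x)=gu(x')$ implies $d(x,x')<10\eps$.

It follows that for each $i=1,\dots,m+1$ the closed sets $gu(C_i\cap F)$
and $gu(D_i\cap F)$ are disjoint. As $\dim P_{N_1}Z\le m$, by D1) there
are partitions between these $m+1$ pairs with empty intersection. Their
preimages under $gu$ are partitions in $F$ between $C_i\cap F$ and
$D_i\cap F$. By D2) there are partitions $E_i$ in $X$ between $C_i$ and
$D_i$ such that $F\cap E_1\cap\dots\cap E_{m+1}=\ES$. This is
impossible, because the family $(C_i,D_i)_{0\le i\le m+1}$ is essential.
\end{proof}

We regard $X$ as a subset of the Hilbert cube $Q=I^{\BBN}$. Let
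$u_q:Q\to Q$ replace all coordinates after the $q$-th by zeros. These
maps have finite-dimensional images and converge uniformly to the
identity.

\begin{theo}\label{main}
The compact connected metrizable distributive lattice $L$ is not an
absolute retract, nor an absolute neighborhood retract.
\end{theo}

\begin{proof}
By Theorem~\ref{lattice}, $L$ is a compact connected metrizable
distributive lattice. If it were an absolute neighborhood retract,
$\iota$ would extend to a continuous map $h$ from a closed neighborhood
of $X$ in $Q$ to $L$. For large $q$ the map $hu_q|_X$ is defined and its
graph lies in $\Omega$. Its restriction to any partition between $C_0$
and $D_0$ contradicts Theorem~\ref{obstruction}.
\end{proof}

Since Theorem~\ref{obstruction} applies to every partition, it also
answers the question from~\cite{Ca12}.

\begin{theo}\label{sum}
There is a compactum $Y=K^+\cup K^-$ that is not locally equiconnected,
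although $K^+$ and $K^-$ are compact AR's, and each of the spaces $K^+$,
$K^-$, $K^+\cap K^-$ is equiconnected.
\end{theo}

\begin{proof}
Let $Y$ be obtained by gluing two copies $K^+,K^-$ of
$K=\Gamma\times\Gamma$ along $L$. The copies of a point $p\in K$ are
denoted by $p^+,p^-$. Both $K$ and $L=K^+\cap K^-$ are compact connected
lattices, hence they are equiconnected. As $K$ is an AR, $\iota$ has a
continuous extension $e:Q\to K$.

Assume that a map $\lambda:W\times I\to Y$ makes $Y$ locally
equiconnected. We can take $W$ closed. For large $q$ the map
$$
H_q:u_q(X)\times I\to Y,\qquad H_q(t,\tau)=\lambda(e(t)^+,e(t)^-,\tau),
$$
is defined. We have $\iota(x)^+=\iota(x)^-$ and $\lambda(p,p,\tau)=p$.
By uniform continuity, $H_q(u_q(x),\tau)$ tends to $\iota(x)$ uniformly
in $(x,\tau)\in X\times I$ as $q\to\infty$.

Take open sets $U\supset C_0$, $V\supset D_0$ and a continuous function
$\chi:X\to I$ that equals $0$ on $U$ and $1$ on $V$. The map
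$y_q(x)=H_q(u_q(x),\chi(x))$ takes $U$ into $K^+$ and $V$ into $K^-$.
Hence the closed sets
$$
X^+=y_q^{-1}(K^+)\setminus V,\qquad X^-=y_q^{-1}(K^-)\setminus U
$$
cover $X$. The first of them misses $D_0$ and the second misses $C_0$,
so $F=X^+\cap X^-$ is a partition between $C_0$ and $D_0$. The map
$y_q|_F$ has values in $L$ and factors through the finite-dimensional
compactum $\{(u_q(x),\chi(x))\mid x\in F\}$. For large $q$ its graph
lies in $\Omega$, contrary to Theorem~\ref{obstruction}.
\end{proof}

\begin{rem}
Let $c:I\to L$ be an increasing arc from the bottom to the top. With the
operations $\alpha\otimes x=c(\alpha)\land x$ and
$\alpha\oplus x=c(\alpha)\lor x$ the lattice $L$ satisfies all the
identities of a $(\max,\min)$-idempotent biconvex compactum
from~\cite{NR}. Only the Lawson condition, which is the idempotent form
of local convexity, fails. By~\cite{McW} it fails for both operations,
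although $L$ is a sublattice of a product of two lattices each of which
has one Lawson operation.
\end{rem}

\begin{rem}
A mixer is a continuous ternary operation that returns $x$ whenever two
of its arguments are equal to $x$. The median
$(x\land y)\lor(y\land z)\lor(z\land x)$ is a mixer on $L$. Thus a
continuum need not be an AR even if it is equiconnected and has a mixer
that satisfies all the identities of a median algebra, cf.\
\cite{Dug,vMvV}.
\end{rem}

The obstruction in Theorem~\ref{obstruction} comes from a cell-like map
defined on a cube. We do not know whether lattices themselves always
have resolutions of this kind.

\begin{que}
Is every compact connected metrizable lattice the image of the Hilbert
cube under a cell-like map?
\end{que}

\end{document}
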